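\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}

\title{The $\sqrt{\log n}$ Barrier for Shortest Path Search,\\ and Entropy Optimal Dijkstra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a directed graph with $n$ vertices, $m$ edges and non-negative real weights. Dijkstra's algorithm is universally optimal for sorting the vertices by their distance from a source. For computing only the distances it is not optimal: Duan, Mao, Shu and Yin need just $O(m\sqrt{\log n})$ time once $m\ge n\log\log n$. Both are \emph{search algorithms}. They explore the graph from the source, relax edges, discard paths that exceed a given radius, and compare path lengths.

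We prove that every randomized search algorithm needs $\Omega(m+\min\{m\sqrt{\log n},\,n\log n\})$ operations, even to decide whether one target lies within the radius. In this model, the factor $\sqrt{\log n}$ is therefore unavoidable, and Dijkstra's $O(m+n\log n)$ is optimal for a single distance as soon as the average degree reaches $\sqrt{\log n}$. It also follows that no search algorithm is universally optimal for distances.

For distance ordering we prove that the opposite extreme holds. For \emph{every} prior $\mu$ on vertex orders there is a deterministic heap with which Dijkstra's algorithm finds the true order $\pi$ using $O(m+\log(1/\mu(\pi)))$ comparisons. Up to an additive $O(m)$, this extends its optimality in comparisons from a known topology to arbitrary knowledge about the weights.
\end{abstract}

\section{Introduction}

Fix a directed graph $G$ with $n$ vertices, $m$ edges, non-negative real weights $w$, and a source $s$. One may ask for the distances from $s$, or for the order of the vertices by distance. With a Fibonacci heap, Dijkstra's algorithm delivers both in $O(m+n\log n)$ time~\cite{Dij,FT}. Two recent lines of work ask whether this is the best possible.

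The first concerns the order. Let $\ell(G,s)$ count the orders that occur under some weighting of $G$. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan and T\v{e}tek~\cite{HHRTT} designed a heap with which Dijkstra's algorithm takes $O(m+\log\ell(G,s))$ time. This is \emph{universally optimal}: an algorithm tailored to $G$ cannot do better in the worst case over $w$. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR} gave a short proof based on timestamps. These results say nothing about competitors who also know something about $w$.

The second concerns the distances. Duan, Mao, Mao, Shu and Yin~\cite{DMMSY} computed them in $O(m\log^{2/3}n)$ time. Duan, Mao, Shu and Yin~\cite{DMSY} improved this to
\begin{equation}\label{eq:dmsy}
O\bigl(m\sqrt{\log n}+\sqrt{mn\log n\log\log n}\bigr),
\end{equation}
and Grishin and Zabokritskiy~\cite{GZ} reached $O(n\sqrt{\log n}\,(\log\log n)^{1/4})$ for $m=O(n)$. Undirected graphs admit faster algorithms, built on minimum spanning trees~\cite{GH,PR}. For directed graphs, all three bounds retain a factor of at least $\sqrt{\log n}$.

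Known lower bounds do not explain this factor, because they rest on sorting. Pettie and Ramachandran~\cite{PR} bound algorithms that must produce an approximate order. Cai~\cite{Cai} gives graphs on which an algorithm with the minimum number of additions needs $\Omega(n\log n)$ comparisons, but twice as many additions remove the obstacle. It has remained open whether relaxing edges and comparing the results, in some cleverer schedule, could take linear time.

\paragraph{Contribution.}
We show that it cannot. We define \emph{search algorithms} in Section~\ref{sec:prelim}. They learn the graph by following edges from $s$, and they learn about weights only through relaxations and comparisons of path lengths within a radius $B$. All other computation is free. The model is in the spirit of the path-comparison model of Karger, Koller and Phillips~\cite{KKP} for all-pairs shortest paths.

\begin{theorem}\label{thm:main}
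Let $A$ be a randomized search algorithm that decides whether $\dist(s,t)<B$ with error probability at most $1/3$.
\begin{enumerate}
\item[(a)] For $n\le m\le n^2$, there is an input with at most $n$ vertices and $m$ edges on which the expected number of operations of $A$ is
\[
\Omega\bigl(m+\min\{m\sqrt{\log n},\ n\log n\}\bigr).
\]
\item[(b)] There is an absolute constant $c>0$ such that the following holds for $1\le r\le c\log m$. If $A$ makes at most $rm$ relaxations in expectation on every input with at most $m$ edges, then on one of these inputs it makes $\Omega((m\log m)/r)$ comparisons in expectation.
\end{enumerate}
\end{theorem}

The output is one bit, so the theorem applies equally to computing one distance, all distances below $B$, or a shortest path tree. Part (a) matches~\eqref{eq:dmsy} for $n\log\log n\le m\le n\sqrt{\log n}$, and it matches Dijkstra's algorithm for $m\ge n\sqrt{\log n}$. For sparser graphs it is tight up to a factor $\sqrt{\log\log n}$. By part (b), the full sorting barrier holds for search algorithms that relax the average edge $O(1)$ times. To our knowledge, these are the first superlinear lower bounds that cover the algorithms which break that barrier on directed graphs. Appendix~\ref{app} extends part (a) to degree two, and to algorithms that may read adjacency lists beyond the radius. The latter gives a lower bound for earliest-arrival queries in time-dependent networks.

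Our proof exploits that the algorithm cannot predict when a tentative distance will become obsolete. Our second theorem shows that a heap needs to pay only for such unpredictability.

\begin{theorem}\label{thm:prior}
For every probability distribution $\mu$ on vertex orders, there is a deterministic heap with which Dijkstra's algorithm uses at most $m$ additions and $11m+7\log(1/\mu(\pi))$ comparisons on every input whose distance order is $\pi$.
\end{theorem}

For sorting numbers that are given in advance, bounds of this kind are due to Fredman~\cite{Fre} and to Moran and Yehudayoff~\cite{MY}. To apply them here, one would first have to compute the distances, at cost~\eqref{eq:dmsy}. Theorem~\ref{thm:prior} removes that cost. The uniform prior on the $\ell(G,s)$ feasible orders recovers the bound $O(m+\log\ell(G,s))$ of~\cite{HHRTT,HRR} for comparisons. Other priors give optimality for every family and every distribution of weightings (Corollary~\ref{cor:prior}).

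Both theorems have limits. Theorem~\ref{thm:main} is not a lower bound for the unrestricted comparison-addition model, in which an algorithm may inspect the whole weighted graph first. Theorem~\ref{thm:prior} counts only operations on weights, and for a general prior the heap's bookkeeping takes exponential time.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[k]=\{1,\dots,k\}$. An input consists of a directed graph with ordered lists of out-edges, weights $w\ge0$, a source $s$, a target $t$, and a radius $B\in(0,\infty]$. The \emph{ball} is the set of vertices $v$ with $\dist(s,v)<B$. For distance ordering we take $B=\infty$ and assume, as in~\cite{HHRTT,HRR}, that all distances are finite and distinct.

\subsection{Search algorithms}

\begin{definition}\label{def:search}
A \emph{label} at $v$ is a handle to a walk from $s$ to $v$ of length less than $B$. It reveals the name and the out-degree of $v$. A \emph{search algorithm} starts with the label of the empty walk and accesses the input through two operations:
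\begin{itemize}
\item $\textsc{Relax}(\lambda,j)$ extends the walk of $\lambda$ by the $j$th out-edge of its endpoint. It returns a label for the new walk if its length is less than $B$, and fails otherwise.
\item $\textsc{Compare}(\lambda,\lambda')$ reports whether $\lambda$ is shorter than, as long as, or longer than $\lambda'$.
\end{itemize}
The algorithm \emph{reaches} $v$ when it first obtains a label at $v$.
\end{definition}

A search algorithm may keep any number of labels per vertex, and may relax any of them at any time. It may use randomness, and it may depend arbitrarily on upper bounds for $n$ and $m$. We assume that it always halts.

Dijkstra's algorithm is a search algorithm. So is the algorithm of~\cite{DMSY}, if its top-level call is given the bound $B$: it uses weights only in a relaxation routine that rejects lengths beyond the current bound, it otherwise compares labels, and it scans a vertex only after labelling it. Its initial degree reduction can be done on the fly. We split each out-list along a path of zero-weight edges, and we attach the in-edges of $v$, in the order of their discovery, to a zero-weight path leading to $v$. We use this observation only to conclude that Theorem~\ref{thm:main} is tight.

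\subsection{Universal optimality}

The \emph{universal cost} of an algorithm on $(G,s)$ is its largest expected cost over all inputs with this graph and source. An algorithm is \emph{universally optimal} within a class if, on every $(G,s)$, its universal cost is at most a fixed constant times that of any correct algorithm in the class.

\section{Entropy optimal heaps}\label{sec:heap}

Our heap stores \emph{items}. An item $x$ has a vertex and a key $\gamma(x)$. The operation \textsc{Push} adds an item. The operation \textsc{Pop} returns an item of minimum key and deletes all items with the same vertex. That vertex is never pushed again. An item is \emph{alive} until it is deleted.

Dijkstra's algorithm uses this heap as follows. It settles $s$ first. Whenever it settles a vertex, it relaxes the out-edges and pushes one item for each edge with an unsettled head. It then pops the next vertex to settle. There are at most $m$ pushes, and no separate \textsc{DecreaseKey} is needed.

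For an order $\pi$ of the vertices, let $\pi(x)$ be the position in $\pi$ of the vertex of item $x$. Let $\pi^*$ be the order in which the vertices are actually popped. If $\gamma(y)\le\gamma(x)$ and $\pi^*(y)\ge\pi^*(x)$, then $x$ can be ignored for the rest of its life. This is the idea of priority queues with attrition~\cite{Sun}. We do not know $\pi^*$, so we bet on it, in the manner of the weighted majority algorithm~\cite{LW}.

\paragraph{Our data structure.}
Every alive item is \emph{pending}, \emph{listed} or \emph{asleep}. A new item is pending. When an item falls asleep it receives a set of \emph{guards}. When its last guard has been deleted, an item that is still alive \emph{wakes} and becomes pending.

\begin{invariant}\label{inv}
The listed items form a list $y_1,\dots,y_q$ that is sorted by key. The guards of a sleeping item $x$ have keys at most $\gamma(x)$, and were pending or listed when $x$ last fell asleep.
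\end{invariant}

\begin{definition}
A sleep of $x$ is \emph{safe} for $\pi$ if some guard $y$ satisfies $\pi(y)\ge\pi(x)$.
\end{definition}

Every order $\pi$ has a \emph{mass}, initially $\mu(\pi)$. Whenever an item falls asleep, we multiply the mass of $\pi$ by $1/2$ if the sleep is safe for $\pi$, and by $3/2$ otherwise.

\paragraph{Pop().}
While there is a pending item $x$, we perform the following \emph{step}. Let $\pos_\pi$ be the least $i$ with $\pi(y_i)\ge\pi(x)$, or $q+1$ if there is none. Choose a weighted median $i$: the orders with $\pos_\pi\le i$ carry at least half of the total mass, and so do the orders with $\pos_\pi\ge i$.
\begin{enumerate}
\item If $i\le q$ and $\gamma(y_i)\le\gamma(x)$, then $x$ falls asleep with guards $y_1,\dots,y_i$.
\item Otherwise, if $i\ge2$ and $\gamma(x)\le\gamma(y_{i-1})$, then $y_{i-1}$ leaves the list and falls asleep with guard $x$. The item $x$ stays pending.
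\item Otherwise, $x$ is inserted into the list at position $i$.
\end{enumerate}
Each step preserves Invariant~\ref{inv}. It also reduces the number of pending items, or keeps that number and shortens the list, so the loop ends. We then return $y_1$, delete all items with its vertex, and afterwards wake the items that have lost their last guard.

\begin{lemma}\label{lem:correct}
If no item is pending, then $y_1$ has minimum key among the alive items.
\end{lemma}
\begin{proof}
A sleeping item has an alive guard whose key is no larger. That guard is listed, or its current sleep began later. By following guards we therefore arrive at a listed item, and keys do not increase on the way.
\end{proof}

\begin{lemma}\label{lem:unsafe}
In a sequence with $p$ pushes, at most $p$ sleeps are safe for $\pi^*$. The number $U$ of other sleeps satisfies $U\log(3/2)\le p+\log(1/\mu(\pi^*))$.
\end{lemma}
\begin{proof}
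If a sleep of $x$ is safe for $\pi^*$, then some guard is deleted no earlier than $x$. So $x$ never wakes again, and each item has at most one such sleep.

A sleep in case 1 is safe for every $\pi$ with $\pos_\pi\le i$. A sleep in case 2 is safe for every $\pi$ with $\pos_\pi\ge i$, because then $\pi(y_{i-1})<\pi(x)$. In both cases at least half of the mass is multiplied by $1/2$ and the rest by $3/2$. Hence the total mass never exceeds $1$. The final mass of $\pi^*$ is at least $\mu(\pi^*)\,2^{-p}(3/2)^U$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
The heap is correct by Lemma~\ref{lem:correct}. Cases 1 and 2 together occur at most $p+U$ times. Case 3 occurs at most once per push or wake, so also at most $p+U$ times. A step makes at most two comparisons. Since $p\le m$ and $4/\log(3/2)<7$, Lemma~\ref{lem:unsafe} bounds the total by $4(p+U)\le 11m+7\log(1/\mu(\pi^*))$.
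\end{proof}

\begin{corollary}\label{cor:prior}
Fix $(G,s)$. In each of the following settings, some heap makes Dijkstra's algorithm correct on all weightings and achieves the stated number of comparisons.
\begin{enumerate}
\item[(a)] For any set of weightings that produces $\ell$ distinct orders: $O(m+\log\ell)$ on that set.
\item[(b)] For any distribution of weightings whose order has entropy $H$: $O(m+H)$ in expectation.
\item[(c)] For any sequence $A_1,A_2,\dots$ of decision trees for distance ordering that ask arbitrary yes/no questions about $w$: $O(m+\min_i(q_i(w)+\log i))$ on every $w$, where $q_i(w)$ is the number of questions that $A_i$ asks on $w$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a) take $\mu$ uniform on the $\ell$ orders, and for (b) take the distribution of the order. For (c), let every leaf of depth $d$ in $A_i$ contribute $2^{-d}/(2i^2)$ to the order that it outputs. By Kraft's inequality the contributions sum to at most $1$, and normalizing only increases them.
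\end{proof}

The terms $\log\ell$ and $H$ are information-theoretic lower bounds. Part (c) is a form of instance optimality, as it compares costs on each individual weighting.

\section{The lower bound}\label{sec:lower}

\paragraph{Our approach.}
Suppose that a vertex gives labels to many \emph{workers}, and that the lengths of these labels fall into $\beta$ windows. Each window contains one \emph{gate}, a worker with a hidden edge to a new vertex. That vertex gives shorter labels to the workers in the next window, except for the gate there. To find the gates, an algorithm can try all $h$ out-edges of every worker. Alternatively, it can repeatedly look for the shortest remaining label while labels are being replaced. This costs about $\log\beta$ comparisons per worker, much as in the lower bound of Brodal, Chaudhuri and Radhakrishnan~\cite{BCR} for maintaining a minimum under deletions.

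We nest this construction $h$ times. A hidden edge is usable only with the worker's final label, so trying it at one level says nothing about the next. With $N$ workers and $O(hN)$ edges, the cost is about $hN\min\{h,\log\beta\}$. Balancing subject to $\beta^h\le N$ gives $h\approx\log\beta\approx\sqrt{\log N}$.

\subsection{The instances}

Fix integers $h,k\ge1$, put $\beta=100^k$, and let $N\ge\beta^h$. The \emph{nodes} are the words of length at most $h$ over $[\beta]$. They form a complete $\beta$-ary tree. For a node $\sigma i$ with $i<\beta$, its right sibling is $(\sigma i)^+=\sigma(i+1)$. Let $g\le2\beta^h$ be the number of nodes that have a right sibling.

Traverse the tree depth-first from left to right, with a clock that starts at $0$ and advances after each entry and each departure. Let $a_\sigma$ and $b_\sigma$ be the times at which we enter and leave $\sigma$. Note that $a_{\sigma^+}=b_\sigma+1$. Put $\tau(j)=1-2^{-j}$.

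\begin{definition}\label{def:instance}
A \emph{tree instance} has radius $B=1$. Its vertices are the nodes, $N+g$ \emph{workers}, $h$ sinks and the target $t$. The source is the root. Each worker $x$ has an \emph{address} $\alpha(x)$, which is a node other than the root, and a \emph{port} in $[h]$. At most $g+1$ workers are \emph{gates}. The set of addresses of gates is exactly the set of nodes that have a right sibling. The edges are as follows.
\begin{itemize}
\item The first edge of a node $\sigma$ leads to $t$ and has weight $1$. If $\sigma$ is not a leaf, its second edge leads to $\sigma1$ and has weight $\tau(a_{\sigma1})-\tau(a_\sigma)$.
\item If $\sigma i$ is a prefix of $\alpha(x)$, then $\sigma$ has an edge to $x$ of weight $\tau(b_{\sigma i})-\tau(a_\sigma)$. These edges of $\sigma$ are listed in the order of the workers' names.
\item Each worker has $h$ out-edges of weight $1$, one to each sink. For a gate with address $\alpha$, the edge whose index is the port is replaced by its \emph{exit}, which leads to $\alpha^+$ and has weight $2^{-b_\alpha-1}$.
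\end{itemize}
A \emph{marked} instance arises from a tree instance by changing the weight of one edge into $t$ to $0$.
\end{definition}

There are at most $2N$ nodes and $3N$ workers, so at most $6N$ vertices and $10hN$ edges. Relaxing an edge of weight $1$ always fails. In particular, $t$ lies outside the ball of a tree instance.

\begin{lemma}\label{lem:labels}
In a tree instance or a marked instance, the following hold.
\begin{enumerate}
\item[(a)] Every label at a node $\sigma$ has length $\tau(a_\sigma)$, and its walk visits all ancestors of $\sigma$.
\item[(b)] Relaxing the exit of a gate $x$ succeeds if and only if the last edge of the label comes from the parent of $\alpha(x)$.
\item[(c)] Every node lies in the ball.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) and (b) together by induction on the number of edges in the walk. Claim (a) holds for the empty walk and is preserved along an edge from $\sigma$ to $\sigma1$. All other edges into nodes are exits.

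Consider a label at a gate with address $\alpha$ whose last edge comes from $\sigma$. Its length is $\tau(b_{\sigma i})$, where $\sigma i$ is a prefix of $\alpha$. If $\sigma i=\alpha$, the exit yields length $\tau(b_\alpha+1)=\tau(a_{\alpha^+})<1$. The walk visits $\sigma$, which is the parent of $\alpha^+$, and all ancestors of $\sigma$. If $\sigma i\ne\alpha$, then $b_{\sigma i}\ge b_\alpha+1$. The exit then yields length at least $\tau(b_\alpha+1)+2^{-b_\alpha-1}=1$, and the relaxation fails.

For (c), a label at $\sigma$ extends to $\sigma1$ directly, and to every other child through a gate.
\end{proof}

For the rest of this subsection and the next, let $A$ be a search algorithm that errs with probability at most $1/3$ on every tree instance and every marked instance. It may know $h$, $k$, $N$ and the names of all nodes.

\begin{lemma}\label{lem:reach}
On every tree instance, $A$ reaches any given node with probability at least $1/3$.
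\end{lemma}
\begin{proof}
Mark the edge from that node to $t$. By Lemma~\ref{lem:labels}(c), this changes the correct answer, so the probability that $A$ accepts changes by at least $1/3$. With the same random bits, the two runs are identical unless $A$ reaches the node.
\end{proof}

\paragraph{The hard distribution.}
Take one gate for each node that has a right sibling. Add $N$ \emph{plain} workers, which are not gates, and whose addresses are independent uniformly random leaves. Choose all ports independently and uniformly. Finally, assign the workers their names by a uniformly random bijection to a fixed set of $N+g$ names.

\subsection{The cost of one worker at one level}

Fix one of the $N$ plain workers $x$, whose name is still random, and a level $j\in\{0,\dots,h-1\}$. Let $\sigma$ consist of the first $j$ letters of its address. Let $i\in[\beta]$ be the next letter, and let $p\in[h]$ be its port. Let $\omega$ denote all random choices other than $i$ and $p$, including the random bits of $A$. Given $\omega$, we define three tree instances:
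\begin{itemize}
\item $I_i$ is the instance drawn from the hard distribution. It does not depend on $p$.
\item $K_i$ arises from $I_i$ by shortening the address of $x$ to $\sigma i$.
\item $J_{i,p}$, for $i<\beta$, arises from $K_i$ by making $x$ a gate with port $p$.
\end{itemize}
We use the correctness of $A$ on $J_{i,p}$ to bound its cost on $I_i$. The instance $K_i$ links the two.

A label is \emph{critical} if its last edge leads from $\sigma$ to $x$. An operation is \emph{critical} if one of its arguments is a critical label. Let $R_i$ and $C_i$ be the numbers of critical relaxations and critical comparisons in the run on $I_i$. We say that $(i,p)$ \emph{wins} if $i<\beta$ and, in the run on $J_{i,p}$, the node $\sigma(i+1)$ is first reached through the exit of $x$.

\begin{lemma}\label{lem:often}
Over the choice of $\omega$, $i$ and $p$, the pair $(i,p)$ wins with probability at least $0.165$.
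\end{lemma}
\begin{proof}
Condition on $\sigma$ and on a value $i<\beta$. In $J_{i,p}$, the node $\sigma(i+1)$ has exactly two in-edges: the exits of $x$ and of the original gate $x'$ with address $\sigma i$. Exchange the names of $x$ and $x'$, and also their ports. This preserves the distribution and leaves the input unchanged, but it swaps the roles of the two workers. So each of them is equally likely to provide the first label at $\sigma(i+1)$. By Lemma~\ref{lem:reach}, $x$ does so with probability at least $1/6$. Finally, $\Pr[i<\beta]\ge0.99$.
\end{proof}

\begin{lemma}\label{lem:costly}
For every $\omega$, the fraction of winning pairs in $[\beta]\times[h]$ is at most
\[
0.08+\frac{20}{\beta}\sum_{i\in[\beta]}\Bigl(\frac{R_i}{h}+\frac{C_i}{k}\Bigr).
\]
\end{lemma}
\begin{proof}
Once $\omega$ is fixed, $A$ is deterministic. The instances $K_1,\dots,K_\beta$ differ only in the weight of the edge from $\sigma$ to $x$. Relaxing this edge always succeeds, and relaxing an out-edge of $x$ always fails. So the length $\tau(b_{\sigma i})$ of a critical label increases with $i$, and no other label's length depends on $i$.

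It follows that the runs on $K_1,\dots,K_\beta$ form a decision tree. A \emph{state} of this tree is a history of operations and answers. The values of $i$ that are consistent with a state form an interval $S\subseteq[\beta]$. The tree branches only at critical comparisons, and each of these splits $S$ into at most three intervals.

Call a state \emph{spent} if fewer than $|S|/20$ of the nodes $\sigma i$ with $i\in S$ are unreached in its history. Cut each run at the first state that is spent, or whose history contains $k$ critical comparisons, or in which $A$ halts. The resulting \emph{final} states partition $[\beta]$ into at most $3^k$ intervals. Let $r_i$ and $c_i$ count the critical relaxations and comparisons in the run on $K_i$ before the cut.

\emph{Operations before the cut are paid for on the instances $I_i$.} The instances $I_i$ and $K_i$ differ only in the out-lists of $\sigma i$ and its descendants. By Lemma~\ref{lem:labels}(a), their runs agree as long as $\sigma i$ is unreached. A state before the cut is not spent. Hence the operation issued in that state is also issued on $I_i$, after the same history, for at least $|S|/20$ values $i\in S$. Summing over the states gives
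\begin{equation}\label{eq:paid}
\sum_i r_i\le20\sum_i R_i,\qquad \sum_i c_i\le20\sum_i C_i .
\end{equation}

\emph{Counting the winning pairs.} Suppose that $(i,p)$ wins. By Lemma~\ref{lem:labels}(b), the runs on $J_{i,p}$ and $K_i$ agree up to the first call $\textsc{Relax}(\lambda,p)$ with $\lambda$ critical. So the run on $K_i$ makes such a call while $\sigma(i+1)$ is unreached. One of three cases applies.
\begin{enumerate}
\item The call precedes the cut. For each $i$, this happens for at most $r_i$ ports $p$.
\item We have $c_i=k$. This holds for at most $\sum_i c_i/k$ values of $i$.
\item The final state of $i$ is spent, and $\sigma(i+1)$ is unreached in it. Let $S$ be the interval of this state. Either $i=\max S$, or $i+1$ is one of the fewer than $|S|/20$ values in $S$ whose node is unreached. Over all final states, this holds for at most $3^k+\beta/20$ values of $i$.
\end{enumerate}
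The fraction of winning pairs is thus at most
\[
\frac1\beta\sum_i\Bigl(\frac{r_i}{h}+\frac{c_i}{k}\Bigr)+\frac{3^k}{\beta}+\frac1{20}.
\]
The lemma follows from~\eqref{eq:paid} and $3^k/\beta\le0.03$.
\end{proof}

\begin{theorem}\label{thm:tech}
Let $R$ and $C$ be the numbers of relaxations and comparisons that $A$ makes on the hard distribution. Then
\[
\frac{\E[R]}{h}+\frac{2\,\E[C]}{k}\ \ge\ \frac{hN}{240}.
\]
\end{theorem}
\begin{proof}
Average Lemma~\ref{lem:costly} over $\omega$ and compare with Lemma~\ref{lem:often}. This gives $\E[R_i/h+C_i/k]\ge0.085/20>1/240$ for each of the $hN$ pairs $(x,j)$. For each pair, $I_i$ follows the hard distribution. A label is critical for at most one pair. So a relaxation is counted at most once and a comparison at most twice.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ and $m$ are large.

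(a) Put $h=k=\lfloor\sqrt{\log n}/4\rfloor$ and $N=\lfloor\min\{n/6,\,m/(10h)\}\rfloor$. Then $\beta^h=100^{h^2}\le\sqrt n\le N$, and the instances have at most $n$ vertices and $m$ edges. Theorem~\ref{thm:tech} gives
\[
\E[R+2C]\ge h^2N/240=\Omega\bigl(\min\{n\log n,\ m\sqrt{\log n}\}\bigr).
\]
For the term $\Omega(m)$, take two sets $X$ and $Y$ of $\lfloor n/4\rfloor$ vertices each. Add edges of weight $0$ from $s$ to $X$ and from $Y$ to $t$. Add $\min\{\lfloor m/2\rfloor,|X||Y|\}$ edges of weight $B=1$ from $X$ to $Y$. Lowering any one of the latter to $0$ changes the answer, so $A$ relaxes each of them with probability at least $1/3$.

(b) Put $h=9600\lceil r\rceil$, $k=\lfloor\log m/(14h)\rfloor$ and $N=\lfloor m/(10h)\rfloor$. If $c$ is small enough, then $k\ge1$. Moreover, $\beta^h\le\sqrt m\le N$ and $hN\ge m/20$. By assumption, $\E[R]/h\le m/9600\le hN/480$. Theorem~\ref{thm:tech} now gives $\E[C]\ge khN/960=\Omega((m\log m)/r)$.
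\end{proof}

\begin{corollary}\label{cor:nouniversal}
No search algorithm is universally optimal for computing the distances below $B$. Every search algorithm loses a factor $\Omega(\sqrt{\log n})$ on some graphs.
\end{corollary}
\begin{proof}
Take $h=k$ and $N=\beta^h$, so that $h=\Theta(\sqrt{\log n})$. By Theorem~\ref{thm:tech}, some graph $G$ in the support of the hard distribution costs the algorithm $\Omega(hm)$ operations. This graph is acyclic: order the nodes by $a_\sigma$, place each gate just before the head of its exit, and put the plain workers, the sinks and $t$ last. A competitor tailored to $G$ relaxes the shortest label of each vertex in this order, using $O(m)$ operations. It switches to Dijkstra's algorithm if an answer contradicts $G$, so it is correct on all inputs.
\end{proof}

\section{Conclusion}

For search algorithms, giving up the distance order saves a factor of at most $O(\sqrt{\log n})$ in the worst case, and it saves nothing once the average degree is $\sqrt{\log n}$. The two problems also differ in kind. For the order, knowing the topology gives no advantage~\cite{HHRTT,HRR}, and Dijkstra's algorithm can exploit any further knowledge optimally in comparisons, up to $O(m)$. For the distances, knowing the topology can be worth a factor $\sqrt{\log n}$.

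Any $o(m\sqrt{\log n})$ algorithm for directed graphs must therefore do something that Definition~\ref{def:search} excludes, such as searching backwards, preprocessing the graph, or computing with edge weights directly. We leave open the complexity of the problem in the unrestricted comparison-addition model. We also leave open which priors admit an implementation of Theorem~\ref{thm:prior} whose running time matches its number of comparisons.

\appendix
\section{Extensions of the lower bound}\label{app}

The lower bound does not depend on vertices of high degree.

\begin{corollary}
Search algorithms need $\Omega(n\sqrt{\log n})$ operations in expectation on graphs with at most $n$ vertices whose in-degrees and out-degrees are at most $2$.
\end{corollary}
\begin{proof}
We transform every tree instance and marked instance. Replace each out-list by a zero-weight path whose $j$th vertex carries the $j$th edge. In front of each worker, put a zero-weight path on $h$ vertices, and let the edge from a node of depth $j$ enter it at vertex $j+1$. In front of $t$, put such a path with one vertex per node. Give every edge into a sink its own sink. A node already has at most two in-edges.

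The new graph has $O(hN)$ vertices and degrees at most $2$. Name each new vertex by its original vertex and its position. Then each operation on the new graph can be answered with at most one operation on the old one. Apply Theorem~\ref{thm:tech} with $h=k=\lfloor\sqrt{\log n}/4\rfloor$ and a suitable $N=\Theta(n/h)$.
\end{proof}

Nor does it depend on hiding the adjacency lists of unreached vertices, if we measure cost against the part of the graph that Dijkstra's algorithm scans. Add a third unit-cost operation $\textsc{Head}(v,j)$. For any vertex $v$ seen so far, reached or not, it returns the name and out-degree of the head of the $j$th out-edge of $v$. The \emph{volume} of an input is the number of edges whose tail lies in the ball.

\begin{theorem}\label{thm:head}
Every randomized algorithm that uses \textsc{Relax}, \textsc{Compare} and \textsc{Head} to decide whether $\dist(s,t)<B$, with error probability at most $1/3$, needs $\Omega(M\sqrt{\log M})$ operations in expectation on some input of volume at most $M$.
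\end{theorem}
\begin{proof}
Put $h=k=\lfloor\sqrt{\log M}/4\rfloor$, $N=\lfloor M/(20h)\rfloor$ and $D=3\lceil\log M\rceil$. In a tree instance or marked instance, redirect every out-edge of every worker to the root of its own \emph{maze}, keeping its weight. A maze is a complete binary out-tree of depth $D$ in which each leaf has one edge to a fixed sink. Its vertices are named by the worker, the index of the edge and their position. Each maze has an independent, uniformly random \emph{secret} leaf. All maze edges have weight $1$, with one exception. In the maze of an exit, the edge of the secret leaf leads to the former head of the exit, and the route from the root to that node has weight $0$.

The same nodes and workers lie in the ball as before, and the answer is unchanged. For large $M$ the volume is at most $10hN+O(D\beta^h)\le M$.

Suppose that an algorithm uses at most $T\le M^2$ operations in expectation on all these inputs. By repetition and Markov's inequality, we may assume that it errs with probability at most $1/5$ and always stops within $O(T)$ operations. We simulate it by a search algorithm on the original instance, which draws the secret leaves itself.

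Call a maze \emph{open} once the edge into it has been relaxed successfully. At that moment the simulator obtains a label at the node behind it, and this label stands in for all labels inside the maze. The simulator answers truthfully in open mazes. In all other mazes it pretends that every leaf leads to the sink. It holds a label at every node seen so far, so it can answer \textsc{Head} at a node with one relaxation: all out-edges of a node succeed, except possibly the first, whose head is $t$. Each simulated operation costs at most one real operation.

The simulation is faithful unless the algorithm queries the secret leaf of a maze that is not open. That leaf is independent of the simulated run so far. Hence this happens with probability $O(T)\cdot2^{-D}=o(1)$, and the simulator errs with probability at most $1/3$. Theorem~\ref{thm:tech} gives $T=\Omega(h^2N)=\Omega(M\sqrt{\log M})$.
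\end{proof}

In a \emph{time-dependent network}, each edge $e$ has a non-decreasing arrival function $f_e$ with $f_e(z)\ge z$, and Dijkstra's algorithm computes earliest arrival times. Give the inputs of Theorem~\ref{thm:head} the functions $f_e(z)=\min\{z+w(e),B\}$ on $[0,B]$. Applying $f_e$ to an arrival time computed earlier, and comparing arrival times with each other or with $B$, can each be simulated by $O(1)$ of our operations. So an algorithm that reads out-lists and uses the arrival functions in this way needs $\Omega(M\sqrt{\log M})$ steps to decide whether $t$ can be reached before time $B$.

\end{document}
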